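\documentclass[aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bs}{\bm\sigma}

\begin{document}

\title{Triply Heavy Baryons and Heavy Quark Spin Symmetry\\ at Second Order in the Quark Velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At lowest order in the quark velocity $v$, spin symmetry describes each of the families of baryon decays $ccb\to ccc$, $bbc\to ccb$ and $bbb\to bbc$ by one form factor. We extend this result through order $v^2$, counting $\alpha_s\sim v$, for recoil momenta as large as the quark momenta. The first-order corrections require one more function, a weak magnetism form factor. At second order spin-orbit forces do not contribute, tensor forces cancel in the $q^2$ spectra, and spin-spin forces enter through at most three functions. We correct the known width ratios and find relations that are free of hyperfine corrections. The masses fix the axial-to-vector ratio at zero recoil in the $3/2\to3/2$ transitions, all channels of a family have the same forward-backward asymmetry, and light-lepton observables determine the $\tau$ spectra. For Coulomb plus linear pair potentials we also prove two-sided bounds on the weak magnetism which contain only the quark masses and hold at every recoil.
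\end{abstract}

\maketitle

\section{Introduction}

A baryon made of three heavy quarks is a nonrelativistic system, so its properties can be expanded in the velocity $v$ of its constituents. None has been observed yet. The masses have been computed in lattice QCD~\cite{Brown}, and the production rates estimated for the LHC are encouraging~\cite{Chen}. Work on their weak decays has dealt mostly with lifetimes and with transitions to doubly heavy baryons~\cite{WangXu,LF}.

The $b\to c$ transitions between triply heavy baryons are constrained by heavy quark spin symmetry (HQSS), which was applied to hadrons with two heavy quarks in Refs.~\cite{White,Jenkins,HNV}. Flynn, Hern\'andez and Nieves~\cite{FHN} showed that near zero recoil the eight ground-state transitions\footnote{We keep the names used in Ref.~\cite{FHN}: $\Xi$ has spin $1/2$, and $\Xi^*$ and $\Omega^*$ have spin $3/2$.} depend on three functions, one for each family. They deduced five ratios of widths. Three of these failed by $20$--$30\%$ in their own quark model estimate, and they retained two combinations as more reliable. Their lowest-order amplitudes remain the basis of the most recent study, which includes the $\tau$ modes~\cite{Patel}. To our knowledge the corrections to them have not been worked out.

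More is known for $B_c$ mesons. Terms linear in the recoil were included in Ref.~\cite{KLO}, using a prescription for the quark velocities. Colangelo {\it et al.}~\cite{Colangelo} classified the subleading universal functions in nonrelativistic QCD (NRQCD) and related some of them through the equations of motion, as is done for heavy-light hadrons~\cite{Luke}. Their work is the closest in method to our Sec.~\ref{sec:spin}.

Here we carry the result of Ref.~\cite{FHN} two orders further. In Sec.~\ref{sec:spin} we obtain all eight matrix elements through order $v^2$, including radiative corrections. In Sec.~\ref{sec:width} we correct the width ratios and find new relations which survive at this order. These two sections apply to any form of the static potential. In Sec.~\ref{sec:bounds} we consider Coulomb plus linear pair potentials and bound both new spin-symmetric form factors from above and below, without solving the three-body problem. The proof represents the wave functions as mixtures of Gaussians and applies the Fortuin--Kasteleyn--Ginibre (FKG) inequality. We borrow this technique from the theory of random surfaces~\cite{BK,Buchholz,Sellke}. Other correlation inequalities for Schr\"odinger ground states can be found in Ref.~\cite{Miyao}.

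\section{Spin symmetry and its breaking}
\label{sec:spin}

Let the initial baryon $B$, of mass $M$ and spin $J$, be at rest. The final baryon $B'$ has mass $M'$, spin $J'$, energy $E'$ and momentum $\bm k=k\bm n$, so that the leptons carry $q=(M-E',-\bm k)$. We write $m_\pm=m_b\pm m_c$ and keep $m_c/m_b$ fixed, so all these masses are of one order $m$. We count the quark momenta and $k$ as $mv$, and $\alpha_s$ as $v$. Larger recoils are suppressed by the overlap of the wave functions. In this section and the next, the errors are of order $v^3$ relative to the leading amplitude or rate.

We use three standard properties of NRQCD and potential NRQCD~\cite{Lepage,pNRQCD}. They hold in the limit $m\gg\Lambda_{\rm QCD}$, where the baryons are weakly coupled. Applying them at the physical masses amounts to adopting the usual NRQCD power counting.

\begin{enumerate}
\item The Hamiltonian is $\sum_jm_j+H_0+H_2$, with
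\be
H_0=\sum_j\frac{\bm p_j^2}{2m_j}+V(\bm r_1,\bm r_2,\bm r_3),\qquad
H_2=W+\sum_j\bs_j\cdot\bm X_j+\sum_{j<l}\sigma_j^a\sigma_l^b\,Y^{ab}_{jl}.
\label{eq:H}
\ee
The static potential $V$ is independent of spin and flavour and may contain three-body terms. The operators $W$, $\bm X_j$ and $Y_{jl}$ act on the orbital variables and are of order $mv^4$. We need only the invariance of the Hamiltonian under rotations, parity, time reversal and exchange of identical quarks.

\item A state of momentum $\bm k$ is obtained from the state at rest by multiplying by the centre-of-mass plane wave, up to $O(v^2)$ corrections that are at most linear in the spins~\cite{boost}.

\item The current $j^\mu=V^\mu-A^\mu=\bar c\gamma^\mu(1-\gamma_5)b$ matches onto the on-shell one-quark vertex. Operators containing a gluon field start at order $v^3$, because in Coulomb gauge the gluon vector potential scales as $mv^3$ and the chromoelectric field as $m^2v^3$.\footnote{A change of basis for the potentials can multiply the leading current by a spin-independent operator of order $v^2$. This only redefines the function $F$ below.}
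\end{enumerate}

The ground states $\psi$ and $\psi'$ of the initial and final Hamiltonians $H_0$ and $H_0'$ are positive and nondegenerate. They therefore have $L^P=0^+$ and are symmetric in identical quarks, whose spins are then coupled to $1$. We call the spin wave functions $\zeta$ and $\zeta'$. We take quark 3 as the active one and write $\bs=\bs_3$. For $bbc\to ccb$, quark 1 is the spectator $b$ and quark 2 the spectator $c$. Identical quarks give a factor ${\cal N}=\sqrt{N_bN'_c}$, where $N_b$ counts the initial $b$ quarks and $N_c'$ the final $c$ quarks. Thus ${\cal N}=\sqrt3,\,2,\,\sqrt3$ for the three families.

\subsection{Corrections to the current}

The on-shell vector vertex is $C_{V1}\gamma^\mu+C_{V2}\,p^\mu/m_b+C_{V3}\,p'^\mu/m_c$, where $p$ and $p'$ are the momenta of the $b$ and $c$ quarks. The axial vertex has the same form, with coefficients $C_{Ai}$ and a $\gamma_5$ on the right. The velocity dependence of the coefficients is of order $\alpha_sv^2$, so we need them only at zero recoil. There $\eta_V=C_{V1}+C_{V2}+C_{V3}$ and $\eta_A=C_{A1}$ are known to two loops~\cite{Czarnecki}. One loop suffices for the other combinations.

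Put $\bm a=\bm p/2m_b$ and $\bm a'=\bm p'/2m_c$, with $\bm p'=\bm p+\bm k$. Between spinors normalized to $u^\dagger u=1$, and apart from a common factor $1-(\bm a^2+\bm a'^2)/2$, the vertices are
\begin{align}
V^0&=\eta_V+(\bs\cdot\bm a')(\bs\cdot\bm a),&
\bm V&=C_{V1}\big[\bm a'+\bm a+i\bs\times(\bm a'-\bm a)\big]+2C_{V2}\bm a+2C_{V3}\bm a',\nonumber\\
\bm A&=\eta_A\bs+(\bs\cdot\bm a')\,\bs\,(\bs\cdot\bm a),&
A^0&=\eta_A\,\bs\cdot(\bm a'+\bm a)-(C_{A2}+C_{A3})\,\bs\cdot(\bm a'-\bm a).
\label{eq:vertex}
\end{align}
We define the overlap and the transition average of a function of $\bm p$ by
\be
F_0(k)=\langle\psi',\bm k|e^{i\bm k\cdot\bm r_3}|\psi\rangle,\qquad
\av{Z}=\frac{\langle\psi',\bm k|e^{i\bm k\cdot\bm r_3}Z(\bm p)|\psi\rangle}{F_0(k)},
\label{eq:average}
\ee
with the delta function of total momentum removed. We work where $F_0\ne0$, which for the potentials of Sec.~\ref{sec:bounds} is everywhere. Since both states are scalars, the averages can depend on direction only through $\bm n$:
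\be
\av{\bm a'-\bm a}=h\,\bm n,\qquad \av{\bm a'+\bm a}=u\,\bm n,\qquad
\av{a'^ia^j}=\lambda_\parallel n^in^j+\frac\lambda2(\delta^{ij}-n^in^j).
\label{eq:moments}
\ee
These functions of $k$ are real, because $\psi$ and $\psi'$ are real in momentum space. The function $h=O(v)$ is the weak magnetism form factor, and $\lambda=\av{\bm p_\perp^2}/4m_bm_c=O(v^2)$.

Two identities eliminate $u$ and $\lambda_\parallel$. The first is $\bm p'-\bm p=\bm k$, which gives
\be
m_+h-m_-u=k.
\label{eq:id1}
\ee
The second follows from the flavour independence of $V$:
\be
H_0'e^{i\bm k\cdot\bm r_3}-e^{i\bm k\cdot\bm r_3}H_0
=e^{i\bm k\cdot\bm r_3}\Big(\frac{\bm p'^2}{2m_c}-\frac{\bm p^2}{2m_b}\Big)
=e^{i\bm k\cdot\bm r_3}\big[\bm k\cdot(\bm a'+\bm a)+2m_-\,\bm a'\cdot\bm a\big].
\label{eq:eom}
\ee
The two eigenvalues differ by $m_--q^0+O(mv^4)$, so
\be
m_--q^0=ku+2m_-(\lambda_\parallel+\lambda).
\label{eq:id2}
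\ee

We resolve the current into its part $\bm j_\perp$ orthogonal to $\bm n$ and the components
\be
j_t=\frac{q^0j^0+k\,\bm n\cdot\bm j}{\sqrt{q^2}},\qquad
j_L=\frac{k\,j^0+q^0\,\bm n\cdot\bm j}{\sqrt{q^2}}.
\ee
Averaging Eq.~(\ref{eq:vertex}) gives $V^0=\eta_V+\lambda_\parallel+\lambda$, $\bm n\cdot\bm A=(\eta_A+\lambda_\parallel-\lambda)\,\bs\cdot\bm n$ and $\bm A_\perp=(\eta_A-\lambda_\parallel)\bs_\perp$. With Eqs.~(\ref{eq:id1}) and (\ref{eq:id2}) we then find
\begin{align}
\sqrt{q^2}\,V_t&=m_-(\eta_V-\lambda_\parallel-\lambda),&
\sqrt{q^2}\,V_L&=\big[\eta_Vm_++(C_{V3}-C_{V2})m_-\big]h\equiv c_Lm_+h,\nonumber\\
\sqrt{q^2}\,A_L&=m_-(\eta_A-\lambda_\parallel-3\lambda)\,\bs\cdot\bm n,&
\sqrt{q^2}\,A_t&=\big[\eta_Am_+-(C_{A2}+C_{A3})m_-\big]h\,\bs\cdot\bm n\equiv c_Pm_+h\,\bs\cdot\bm n.
\end{align}
The function $\lambda_\parallel$ now appears only as a common factor. After extracting $1-\lambda_\parallel-\lambda$, the current reduces to the spin matrices
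\begin{align}
\sqrt{q^2}\,{\cal O}_t&=\eta_Vm_--c_Pm_+h\;\bs\cdot\bm n,\nonumber\\
\sqrt{q^2}\,{\cal O}_L&=c_Lm_+h-\eta_Am_-(1-2\lambda)\,\bs\cdot\bm n,\label{eq:O}\\
\bm{\mathcal O}_\perp&=ic_Mh\;\bs\times\bm n-\eta_A(1+\lambda)\,\bs_\perp,\nonumber
\end{align}
where $c_M=C_{V1}$. With $\ell=\ln(m_b/m_c)$, the known one-loop coefficients~\cite{oneloop} give
\be
c_M=1+\frac{\alpha_s}\pi\Big[\frac{m_+}{m_-}\ell-\frac43\Big],\quad
c_L=1+\frac{\alpha_s}\pi\Big[\Big(\frac{2m_+}{3m_-}+\frac{m_-}{3m_+}\Big)\ell-\frac43\Big],\quad
c_P=1+\frac{\alpha_s}\pi\Big[\frac{m_-}{m_+}\ell-\frac23\Big].
\ee
At lowest order ${\cal O}^{(0)}_t=1$, and the three remaining components form the vector $-\bs$.

\subsection{Corrections to the states}

The perturbation $H_2$ and the boost each change the states at order $v^2$. We therefore need them only to first order and together with ${\cal O}^{(0)}$. The $\Xi$ and $\Xi^*$ states at rest cannot mix, since $J$ is conserved. The reduced resolvents of $H_0$ and $H_0'$ do not act on spin. Each correction is thus a product of spin matrices and an orbital matrix element between two $0^+$ states, which is a tensor built from $\bm k$ alone. There are three cases.
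\begin{itemize}
\item Spin-independent terms give a common factor. We absorb it, together with $F_0$ and the common factors found above, in a function $F(k)$.
\item Terms linear in a spin need an axial vector, and none can be built from $\bm k$. Spin-orbit forces and Wigner rotations therefore do not contribute.
\item Terms bilinear in the spins give a combination of $\delta^{ab}$ and $n^an^b$. Its coefficients are real by $PT$ invariance.
\end{itemize}
The full spin operator is consequently ${\cal O}_\alpha+{\cal O}^{(0)}_\alpha({\cal S}+{\cal T})+({\cal S}'+{\cal T}'){\cal O}^{(0)}_\alpha$, where
\be
{\cal S}=\sum_{j<l}s_{jl}(k)\,\bs_j\cdot\bs_l,\qquad
{\cal T}=\sum_{j<l}\tau_{jl}(k)\,\big[3(\bs_j\cdot\bm n)(\bs_l\cdot\bm n)-\bs_j\cdot\bs_l\big],
\ee
and the primed operators have the same form.

The scalar terms can be simplified. On each spin state, $\sum_{j<l}\bs_j\cdot\bs_l$ equals $-3$ for spin $1/2$ and $+3$ for spin $3/2$, while $\bs_j\cdot\bs_l=1$ for an identical pair. When the spectators are identical we also have $s_{13}=s_{23}$ and $s'_{13}=s'_{23}$. Then ${\cal S}$ and ${\cal S}'$ act as numbers that depend only on $J$ and $J'$, respectively. For $bbc\to ccb$ the same rules eliminate $\bs_1\cdot\bs_3$ and $\bs_2\cdot\bs_3$ on both sides. What remains is $\bs_1\cdot\bs_2$, which commutes with ${\cal O}^{(0)}$, and we trade it for the singlet projector $P_0=(1-\bs_1\cdot\bs_2)/4$. After absorbing constants in $F$, our result for the matrix elements is
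\begin{gather}
\langle B'|j_\alpha|B\rangle=\sqrt{4ME'}\;{\cal N}F_{JJ'}\;
\zeta'^\dagger\Big[{\cal O}_\alpha+\epsilon_sP_0{\cal O}^{(0)}_\alpha
+{\cal O}^{(0)}_\alpha{\cal T}+{\cal T}'{\cal O}^{(0)}_\alpha\Big]\zeta,\nonumber\\
F_{JJ'}=F\,\big(1+\epsilon_i\,\delta_{J,1/2}+\epsilon_f\,\delta_{J',1/2}\big).
\label{eq:main}
\end{gather}

All functions here depend on $k$ and on the family, but not on $J$ or $J'$. The hyperfine functions $\epsilon_{i,f,s}$ and $\tau^{(\prime)}_{jl}$ are of order $v^2$. Of the $\epsilon$'s, only $\epsilon_i$ occurs for $ccb\to ccc$ and only $\epsilon_f$ for $bbb\to bbc$. The function $\epsilon_s$ occurs only in $\Xi_{bbc}\to\Xi_{ccb}$, since $P_0$ annihilates spin $3/2$.

At lowest order Eq.~(\ref{eq:main}) is the result of Ref.~\cite{FHN}, with $F$ equal to their $\eta$, $\chi$ or $\xi$. Through order $v$, the $22$, $36$ and $22$ form factors of the three families are given by two functions each, $F$ and $h$. Through order $v^2$ they are given by at most $7$, $11$ and $7$ functions. In this count we have used that only $\tau_{12}+\tau'_{12}$ appears, and that $\tau^{(\prime)}_{13}=\tau^{(\prime)}_{23}$ for identical spectators.

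\subsection{Zero recoil}

Let $|0\rangle$ and $|1\rangle$ be the spin-$1/2$ states in which the spectators have spin $0$ and $1$. Within them $\bs_3$ acts as $1$ and $-1/3$ times the Pauli matrix $\bs_B$ of the baryon. For $\Xi_{bbc}\to\Xi_{ccb}$, recoupling gives $\zeta=\frac{\sqrt3}2|0\rangle+\frac12|1\rangle$ and $\zeta'=\frac{\sqrt3}2|0\rangle-\frac12|1\rangle$. Hence
\be
{\cal N}\zeta'^\dagger(1+\epsilon_sP_0)\zeta=1+\tfrac32\epsilon_s,\qquad
{\cal N}\zeta'^\dagger(1+\epsilon_sP_0)\bs\,\zeta=\big(\tfrac53+\tfrac32\epsilon_s\big)\bs_B.
\label{eq:recouple}
\ee

At $k=0$ there is no preferred direction, so $h={\cal T}={\cal T}'=0$ and $\lambda=2\lambda_\parallel$. Equation~(\ref{eq:id2}) then fixes
\be
\lambda(0)=\frac13\Big(1-\frac{M-M'}{m_-}\Big).
\label{eq:lambda0}
\ee
Let ${\cal V}_{2J,2J'}$ and ${\cal A}_{2J,2J'}$ be the matrix elements of $V^0$ and $\bm A$ at $k=0$, divided by $\sqrt{4MM'}{\cal N}\zeta'^\dagger\zeta$ and $\sqrt{4MM'}{\cal N}\zeta'^\dagger\bs\zeta$. From Eqs.~(\ref{eq:O}), (\ref{eq:main}) and (\ref{eq:lambda0}), each of the three $3/2\to3/2$ transitions obeys
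\be
\frac{{\cal A}_{33}}{{\cal V}_{33}}=\frac{\eta_A}{3\eta_V}\Big(1+2\,\frac{M-M'}{m_b-m_c}\Big).
\label{eq:zr1}
\ee
The relativistic quenching of the axial coupling is thus determined by the baryon masses and the difference of the quark pole masses. For $bbc\to ccb$, Eq.~(\ref{eq:recouple}) gives ${\cal V}_{11}/{\cal V}_{33}=1+\epsilon_i+\epsilon_f+\frac32\epsilon_s$ and ${\cal A}_{11}/{\cal A}_{33}=1+\epsilon_i+\epsilon_f+\frac9{10}\epsilon_s$. Also ${\cal A}_{13}/{\cal A}_{33}=1+\epsilon_i$ and ${\cal A}_{31}/{\cal A}_{33}=1+\epsilon_f$. Eliminating the three $\epsilon$'s leaves
\be
5{\cal A}_{11}-3\,\frac{{\cal A}_{33}}{{\cal V}_{33}}\,{\cal V}_{11}
=2\,({\cal A}_{13}+{\cal A}_{31}-{\cal A}_{33}).
\label{eq:zr2}
\ee

\section{Decay widths and HQSS constraints at second order}
\label{sec:width}

Let $H_t$, $H_L$ and $H_\pm$ be the squared helicity amplitudes, summed over final and averaged over initial spins, where $\pm$ is the helicity of the lepton pair. Put $H_1=H_L+H_++H_-$ and $y=m_l^2/q^2$, with $m_l$ the charged lepton mass. The standard expressions~\cite{KS} for the spectrum and for the massless-lepton forward-backward asymmetry\footnote{The angle is measured in the rest frame of the lepton pair, between the charged lepton and the direction opposite to $B'$.} are
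\be
\frac{d\Gamma}{dq^2}=\frac{G_F^2|V_{cb}|^2\,k\,q^2(1-y)^2}{96\pi^3M^2}
\Big[\Big(1+\frac y2\Big)H_1+\frac{3y}2H_t\Big],\qquad
A_{FB}=\frac34\,\frac{H_--H_+}{H_1}.
\label{eq:rate}
\ee

The tensor terms of Eq.~(\ref{eq:main}) cancel in both quantities. They enter only through their interference with ${\cal O}^{(0)}$. After the spin sums, this interference is a rotationally invariant tensor contracted with $n^an^b-\delta^{ab}/3$. In $H_t$ it therefore vanishes. In the spatial part of the hadronic tensor it is symmetric and traceless, whereas $H_1$ is the trace and $H_--H_+$ comes from the antisymmetric part.

The remaining terms have the form $z_0+\bm z\cdot\bs$. By rotational invariance their spin-averaged square is $f|z_0|^2+g|\bm z|^2/3$, where, as in nuclear $\beta$ decay, $f$ and $g$ are the Fermi and Gamow--Teller strengths
\be
f=\frac{{\cal N}^2}{2J+1}\sum_{\rm spins}|\zeta'^\dagger(1+\epsilon_sP_0)\zeta|^2,\qquad
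g=\frac{{\cal N}^2}{2J+1}\sum_{\rm spins}|\zeta'^\dagger(1+\epsilon_sP_0)\bs\,\zeta|^2.
\ee
With the spectators in spin 1, the total strength $\bs^2=3$ divides as $\frac13+\frac83$ between $J'=1/2$ and $3/2$ when $J=1/2$, and as $\frac43+\frac53$ when $J=3/2$. These values and the recoupling that led to Eq.~(\ref{eq:recouple}) give Table~\ref{tab:fg}.

\begin{table}
\begin{tabular}{lcc@{\qquad}lcc}\hline\hline
&$f$&$g$&&$f$&$g$\\\hline
$\Xi_{ccb}\to\Omega^*_{ccc}$&0&8&$\Xi_{bbc}\to\Xi_{ccb}$&\ $1+3\epsilon_s$\ &\ $25/3+15\epsilon_s$\\
$\Xi^*_{ccb}\to\Omega^*_{ccc}$&3&5&$\Xi_{bbc}\to\Xi^*_{ccb}$&0&$8/3$\\
$\Omega^*_{bbb}\to\Xi_{bbc}$&0&4&$\Xi^*_{bbc}\to\Xi_{ccb}$&0&$4/3$\\
$\Omega^*_{bbb}\to\Xi^*_{bbc}$&3&5&$\Xi^*_{bbc}\to\Xi^*_{ccb}$&4&$20/3$\\\hline\hline
\end{tabular}
\caption{Fermi and Gamow--Teller strengths through order $v^2$.}
\label{tab:fg}
\end{table}

The function $\lambda$ also cancels in $H_1$, where it appears as $4\lambda(q^2-m_-^2)/q^2=O(v^4)$. Defining
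\be
T=\eta_A^2(m_-^2+2q^2)+2c_M^2q^2h^2,\qquad t=\frac{3c_L^2m_+^2h^2}{T},
\label{eq:t}
\ee
we obtain for all eight transitions
\be
\begin{pmatrix}H_1\\H_t\\H_--H_+\end{pmatrix}
=\frac{4ME'F_{JJ'}^2}{3q^2}
\begin{pmatrix}T\,(g+ft)\\3f\eta_V^2m_-^2+g\,c_P^2m_+^2h^2\\4g\,\eta_Ac_M\,q^2h\end{pmatrix}.
\label{eq:helicity}
\ee

\subsection{Corrections to the width ratios}

We compare light-lepton spectra at equal $k$. The kinematic factors within a family then agree up to $O(v^4)$, and the five ratios of Ref.~\cite{FHN} become
\begin{align}
\frac{d\Gamma(\Xi_{ccb}\to\Omega^*_{ccc})}{\frac85\,d\Gamma(\Xi^*_{ccb}\to\Omega^*_{ccc})}&=\frac{1+2\epsilon_i}{1+\frac35t},\label{eq:r1}\\
\frac{d\Gamma(\Xi_{bbc}\to\Xi_{ccb})}{\frac{25}8\,d\Gamma(\Xi_{bbc}\to\Xi^*_{ccb})}&=\big(1+2\epsilon_f+\tfrac95\epsilon_s\big)\big(1+\tfrac3{25}t\big),\label{eq:r2}\\
\frac{2\,d\Gamma(\Xi^*_{bbc}\to\Xi_{ccb})}{d\Gamma(\Xi_{bbc}\to\Xi^*_{ccb})}&=1+2\epsilon_f-2\epsilon_i,\label{eq:r3}\\
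\frac{d\Gamma(\Xi^*_{bbc}\to\Xi^*_{ccb})}{\frac52\,d\Gamma(\Xi_{bbc}\to\Xi^*_{ccb})}&=(1-2\epsilon_i)\big(1+\tfrac35t\big),\label{eq:r4}\\
\frac{d\Gamma(\Omega^*_{bbb}\to\Xi_{bbc})}{\frac45\,d\Gamma(\Omega^*_{bbb}\to\Xi^*_{bbc})}&=\frac{1+2\epsilon_f}{1+\frac35t}.\label{eq:r5}
\end{align}
For integrated widths, $t$ and the $\epsilon$'s are replaced by their averages over the spectrum.

There is no correction of order $v$. The correction $t$ is nonnegative and is enhanced by $m_+^2/m_-^2$. The $\epsilon$'s should be much smaller, since their natural size is a hyperfine splitting, about $30$~MeV, divided by an excitation energy. As a check of this pattern, the widths tabulated in Ref.~\cite{FHN} give $0.80$, $1.06$, $0.97$, $1.28$ and $0.78$ for the five ratios. With the $\epsilon$'s neglected, Eqs.~(\ref{eq:r1}), (\ref{eq:r2}), (\ref{eq:r4}) and (\ref{eq:r5}) then give nearly equal mean values of $t$, namely $0.42$, $0.46$, $0.47$ and $0.47$.

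The two relations retained in Ref.~\cite{FHN} are those in which $t$ cancels. One is Eq.~(\ref{eq:r3}). The other amplifies the hyperfine corrections:
\be
\frac{d\Gamma(\Xi^*_{bbc}\to\Xi^*_{ccb})}{4\,d\Gamma(\Xi_{bbc}\to\Xi_{ccb})-10\,d\Gamma(\Xi_{bbc}\to\Xi^*_{ccb})}
=1-2\epsilon_i-10\epsilon_f-9\epsilon_s.
\ee
Each family has as many $\epsilon$'s as independent ratios. Equation~(\ref{eq:main}) therefore implies no relation among the light-lepton spectra alone at order $v^2$.

\subsection{Relations free of hyperfine corrections}

Relations do survive when the asymmetry and the $\tau$ modes are included. Equation~(\ref{eq:helicity}) gives
\be
A_{FB}=\frac{3\eta_Ac_M\,q^2h}{T\,(1+ft/g)}=\Big(1+\frac{4\alpha_s}{3\pi}\Big)h+O(v^3).
\label{eq:AFB}
\ee
Through order $v^2$ the asymmetry is the same in all channels of a family, and it measures $h$. With $y=m_\tau^2/q^2$, the ratio of the $\tau$ and electron spectra in one channel is
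\be
\frac{d\Gamma_\tau}{d\Gamma_e}=(1-y)^2\bigg[1+\frac y2+\frac{3y}2\;
\frac{3(f/g)\,\eta_V^2m_-^2+c_P^2m_+^2h^2}{T\,(1+ft/g)}\bigg].
\label{eq:tau}
\ee
We have $f/g=0$ for the four transitions that change the spin and $f/g=3/5$ for the three $3/2\to3/2$ transitions. In these seven channels every hadronic function has cancelled except $h$. The electron spectrum and asymmetry therefore determine the $\tau$ spectrum through order $v^2$. In the eighth channel $f/g=\frac3{25}(1+\frac65\epsilon_s)$, and light leptons also determine $\epsilon_s$:
\be
\frac{d\Gamma(\Xi_{bbc}\to\Xi_{ccb})\;d\Gamma(\Xi^*_{bbc}\to\Xi^*_{ccb})}
{d\Gamma(\Xi_{bbc}\to\Xi^*_{ccb})\;d\Gamma(\Xi^*_{bbc}\to\Xi_{ccb})}
=\frac{125}8\Big(1+\frac95\epsilon_s+\frac{18}{25}t\Big).
\ee

\section{Nonrelativistic bounds on the new form factors}
\label{sec:bounds}

To use these results without data we need $h$ and $\lambda$, which are defined by the eigenfunctions of $H_0$. We now take
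\be
V=\sum_{j<l}U(|\bm r_j-\bm r_l|),\qquad U(r)=-\frac{\kappa_1}r+\kappa_2r+\kappa_3r^2+{\rm const},
\label{eq:U}
\ee
with arbitrary $\kappa_i\geq0$, not all zero. This includes the leading potential of QCD in the heavy quark limit. It also includes the spin-independent part of the AL1 potential~\cite{AL1} used in Ref.~\cite{FHN}, with its $\Delta$-shaped confinement. In the bounds and their proof, $M=m_s+m_b$ and $M'=m_s+m_c$, where $m_s=m_1+m_2$ is the mass of the spectators.

We shall prove that, for every such potential and every $k>0$, $F_0(k)>0$ and
\begin{gather}
\frac M{m_b}\;\leq\;\frac{2M'h(k)}k\;\leq\;\sqrt{\frac{MM'}{m_bm_c}},\label{eq:bound}\\
0\;\leq\;\lambda(k)-\lambda(0)\;\leq\;\frac1{6m_-^2}\Big(\frac M{M'}k^2-4m_bm_ch^2\Big).\label{eq:bound2}
\end{gather}
The upper bound on $h$ is attained by the harmonic oscillator, and the two bounds on $h$ coincide when $m_b\to m_c$. Together with Eq.~(\ref{eq:lambda0}), these inequalities confine both functions using masses alone.

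\subsection{An identity for the momentum variance}

Let $D(k)=\av{\bm p^2}-\av{\bm p}^2$, which is also the variance of $\bm p'$. The definitions of $h$ and $k$ give
\be
4m_bm_ch^2-k^2=m_-\Big(\frac{\av{\bm p'}^2}{m_c}-\frac{\av{\bm p}^2}{m_b}\Big).
\ee
If ${\cal E}$ and ${\cal E}'$ are the internal energies, the matrix element of Eq.~(\ref{eq:eom}) therefore reads
\be
{\cal E}'+\frac{k^2}{2M'}-{\cal E}=\frac{m_-D(k)}{2m_bm_c}+\frac{4m_bm_ch^2-k^2}{2m_-}.
\ee
Subtracting the same equation at $k=0$, we find, for any $V$,
\be
4m_bm_ch^2=\frac M{M'}k^2-\frac{m_-^2}{m_bm_c}\big[D(k)-D(0)\big].
\label{eq:variance}
\ee
The upper bound on $h$ will follow if $D(k)\geq D(0)$.

Now let $\bm r=\bm r_3-(m_1\bm r_1+m_2\bm r_2)/m_s$, whose conjugate momentum in the initial state is $\bm p$. The phase in Eq.~(\ref{eq:average}) reduces to $e^{i\bm K\cdot\bm r}$, with $\bm K=K\bm n=(m_s/M')\bm k$. Since
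\be
h=\frac k{2m_c}+\frac{m_-}{2m_bm_c}\av{\bm p\cdot\bm n},
\ee
the lower bound on $h$ is equivalent to $\av{\bm p\cdot\bm n}\geq-K$.

\subsection{The wave functions as mixtures of Gaussians}

We temporarily replace $1/r$ by $(r^2+r_0^2)^{-1/2}$. For $c>0$,
\be
e^{-cr}=\int_0^\infty\frac{c\,ds}{\sqrt{2\pi s^3}}\,e^{-c^2/2s}\,e^{-sr^2/2},\qquad
\frac1{\sqrt{r^2+r_0^2}}=\int_0^\infty\frac{ds}{\sqrt{2\pi s}}\,e^{-sr_0^2/2}\,e^{-sr^2/2}.
\ee
Products and positive sums of such mixtures are again mixtures. Expanding the exponential of the Coulomb term, we get for any time step $\delta>0$
\be
e^{-\delta U(r)}=\int_{[0,\infty)}d\nu(s)\,e^{-sr^2/2},
\label{eq:mixture}
\ee
with a finite positive measure $\nu$.

We approximate $\psi$ and $\psi'$ by applying $N$ Trotter steps to $\exp(-\sum_{j<l}|\bm r_j-\bm r_l|^2)$, in arbitrary units. In each step we multiply by $e^{-\delta V}$ and then evolve freely for an imaginary time $\delta$. The normalized approximants converge in $L^2$ to the ground states when we take three limits in turn:
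\begin{enumerate}
\item $\delta\to0$ at fixed $N\delta$, by the Trotter formula;
\item $N\delta\to\infty$, because the ground state is isolated and overlaps the positive starting function;
\item $r_0\to0$, because the change in $U$ tends to zero in $L^2(\mathbf R^3)$, and hence as an operator bounded relative to $H_0$.
\end{enumerate}
Inequalities between matrix elements of bounded operators survive these limits.

Inserting Eq.~(\ref{eq:mixture}) introduces one variable $s_e$ for each pair and each step in either wave function. At fixed $s=(s_e)$ the two wave functions are Gaussians, proportional to $\exp(-\frac12\sum_{jl}{\sf A}_{jl}\,\bm r_j\cdot\bm r_l)$ and $\exp(-\frac12\sum_{jl}{\sf B}_{jl}\,\bm r_j\cdot\bm r_l)$. The symmetric matrices ${\sf A}$ (initial) and ${\sf B}$ (final) are positive definite on the relative coordinates and have two further properties:
\begin{enumerate}
\item[(a)] their rows sum to zero and their off-diagonal entries are nonpositive;
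\item[(b)] as quadratic forms they are nondecreasing in every $s_e$.
\end{enumerate}
Both follow by induction. A potential step adds $s_e|\bm r_j-\bm r_l|^2$ to the form, which preserves (a) and (b). A free step sends ${\sf A}$ to ${\sf m}-{\sf m}({\sf m}+{\sf A})^{-1}{\sf m}$, where ${\sf m}={\rm diag}(m_j/\delta)$. This map is increasing in ${\sf A}$ and keeps the row sums zero. It also keeps the signs, because a positive definite matrix with nonpositive off-diagonal entries has an inverse with nonnegative entries.

In the coordinates $(\bm r_1-\bm r_2,\bm r)$ the two forms become positive $2\times2$ matrices $\hat{\sf A}$ and $\hat{\sf B}$. The overlap of the two Gaussians is $w(s)\,e^{-K^2R/2}$, where $w(s)>0$ is its value at $K=0$. In their transition average, $\bm p$ has a Gaussian distribution with some mean $-x\bm K$ and a variance $C$ in each direction. Multiplying the Gaussians in position space and in momentum space, respectively, gives
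\be
R=\big[(\hat{\sf A}+\hat{\sf B})^{-1}\big]_{rr},\qquad
C=\big[(\hat{\sf A}^{-1}+\hat{\sf B}^{-1})^{-1}\big]_{rr}.
\ee
Neither depends on $K$. By (b), $R$ is nonincreasing and $C$ is nondecreasing in every $s_e$.

Let ${\rm E}$ denote the expectation with respect to the probability measure proportional to $w(s)\prod_ed\nu(s_e)$. For the approximants we then have
\be
\frac{F_0(k)}{F_0(0)}={\rm E}\big[e^{-K^2R/2}\big],\qquad
\av{e^{i\bm b\cdot\bm p}}_k=\frac{{\rm E}\big[e^{-K^2R/2}\,e^{-ix\,\bm b\cdot\bm K}\,e^{-b^2C/2}\big]}{{\rm E}\big[e^{-K^2R/2}\big]}.
\label{eq:char}
\ee
By H\"older's inequality, $F_0(\sqrt\theta\,k)\leq F_0(0)^{1-\theta}F_0(k)^\theta$ for $0<\theta<1$. This inequality and $F_0\ge0$ survive the limits. The exact $F_0$ is continuous and $F_0(0)>0$, so taking $\theta$ small shows that $F_0(k)>0$ for all $k$.

\subsection{Proof of the bounds}

We begin with the lower bound. Write $\bm r=\sum_jI_j\bm r_j$, with $I=(-m_1/m_s,-m_2/m_s,1)$. The entries of $I$ sum to zero, so $({\sf A}+{\sf B})\phi=I$ has a solution $\phi$. Completing the square shows that, up to a common translation, $\bm r_j$ has the transition average $i\bm K\phi_j$. On the initial Gaussian, $\bm p$ acts as $i\sum_l{\sf A}_{3l}\bm r_l$. Hence
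\be
x=({\sf A}\phi)_3,\qquad 1-x=({\sf B}\phi)_3.
\ee
By (a), $({\sf A}\phi)_j=\sum_{l\neq j}|{\sf A}_{jl}|(\phi_j-\phi_l)$ is nonnegative at an index $j$ where $\phi$ is largest, and the same holds for ${\sf B}$. Since $I_1$ and $I_2$ are negative, that index must be $3$. Thus $0\leq x\leq1$ for every $s$.

Each Gaussian therefore gives $\bm p\cdot\bm n+K$ a nonnegative mean, so $\av{\tanh[b(\bm p\cdot\bm n+K)]}\geq0$ for all $b>0$. The operator is bounded, and the inequality passes to the exact wave functions. These have finite kinetic energy, so we may divide by $b$ and let $b\to0$. We obtain $\av{\bm p\cdot\bm n}\geq-K$, which is the lower bound in Eq.~(\ref{eq:bound}).

For the upper bound we use the FKG inequality in the following form~\cite{FKG}. Suppose that a probability measure on a finite product of half-lines has a smooth positive density $w$ with respect to a product measure, and that $\partial_e\partial_{e'}\ln w\geq0$ for all $e\neq e'$. Then any two bounded functions that are nondecreasing in every variable have nonnegative covariance.

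The hypothesis is checked as in Refs.~\cite{Buchholz,Sellke}. The weight $w(s)$ is a single Gaussian integral over the relative coordinates at all time steps. Therefore
\be
w(s)\propto\big[\det Q(s)\big]^{-3/2},\qquad Q(s)=Q_0+\sum_es_e\,d_ed_e^T.
\ee
The matrix $Q_0>0$ comes from the free kernels and the starting functions, and the vector $d_e$ selects the separation of the pair $e$ at its time step. It follows that
\be
\partial_e\partial_{e'}\ln w=\tfrac32\big(d_e^TQ^{-1}d_{e'}\big)^2\geq0.
\ee
Now $e^{-K^2R/2}$ is nondecreasing in $s$ and $e^{-b^2C/2}$ is nonincreasing, so their covariance is nonpositive. Let $\bm e$ be a unit vector orthogonal to $\bm n$. Equation~(\ref{eq:char}) gives
\be
\big|\av{e^{ib\,\bm p\cdot\bm n}}_k\big|\;\leq\;\av{e^{ib\,\bm p\cdot\bm e}}_k\;\leq\;\av{e^{ib\,\bm p\cdot\bm e}}_0,
\ee
where the first step is the triangle inequality and the second is FKG. Again the operators are bounded, so the result holds for the exact wave functions. Expanding to order $b^2$,
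\be
\av{(\bm p\cdot\bm n)^2}_k-\av{\bm p\cdot\bm n}_k^2\;\geq\;\av{(\bm p\cdot\bm e)^2}_k\;\geq\;\tfrac13D(0).
\ee
Hence $D(k)\geq\frac32\av{\bm p_\perp^2}_k\geq D(0)$. With Eq.~(\ref{eq:variance}) and $\lambda=\av{\bm p_\perp^2}/4m_bm_c$, this proves the upper bound in Eq.~(\ref{eq:bound}) and both bounds in Eq.~(\ref{eq:bound2}). For $\kappa_1=\kappa_2=0$ each ground state is a single Gaussian, $D$ does not depend on $k$, and the upper bound on $h$ is attained.

\subsection{Numerical estimates}

To illustrate the bounds we take $m_c=1.5$~GeV, $m_b=4.9$~GeV and $\alpha_s=0.26$. Then $c_M=1.07$, $c_L=1.03$ and $c_P=1.00$. We use $\eta_V=1.022$ and $\eta_A=0.960$~\cite{Czarnecki}, and the baryon masses of Ref.~\cite{FHN} for the kinematics. Equation~(\ref{eq:zr1}) gives ${\cal A}_{33}/{\cal V}_{33}=0.91$, $0.90$ and $0.89$ for the three families, in place of the lowest-order value 1.

Table~\ref{tab:bounds} shows the consequences of Eq.~(\ref{eq:bound}) at $k=1$~GeV, close to the peaks of the spectra in Ref.~\cite{FHN}. The bounds fix the factor $1+\frac35t$ in the width ratios to within $\pm4\%$, and the ratio of $\tau$ and electron spectra to within $\pm1\%$. These ranges reflect only the freedom in $h$. They do not include the uncertainty of the masses or higher orders in $v$, which may be larger for the charm quark.

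\begin{table}
\begin{tabular}{lccccc}\hline\hline
&$2M'h/k$&$h$&$t$&\multicolumn{2}{c}{$d\Gamma_\tau/d\Gamma_e$}\\
&&&&$3/2\to3/2$&$J\neq J'$\\\hline
$ccb\to ccc$\ &\ 1.61--2.20\ &\ 0.179--0.244\ &\ 0.15--0.28\ &\ 0.652--0.658\ &\ 0.491--0.499\\
$bbc\to ccb$\ &\ 2.31--3.49\ &\ 0.146--0.221\ &\ 0.10--0.23\ &\ 0.653--0.659\ &\ 0.484--0.493\\
$bbb\to bbc$\ &\ 3.00--4.75\ &\ 0.133--0.210\ &\ 0.09--0.21\ &\ 0.645--0.652\ &\ 0.494--0.502\\\hline\hline
\end{tabular}
\caption{Ranges allowed by Eq.~(\ref{eq:bound}). The first column holds for all $k$, and the others are Eqs.~(\ref{eq:bound}), (\ref{eq:t}) and (\ref{eq:tau}) evaluated at $k=1$~GeV. The last column refers to $\Xi_{ccb}\to\Omega^*_{ccc}$, $\Xi_{bbc}\to\Xi^*_{ccb}$ and $\Omega^*_{bbb}\to\Xi_{bbc}$.}
\label{tab:bounds}
\end{table}

The bounds also show that the lowest-order amplitudes of Refs.~\cite{FHN,Patel} should not be used for angular distributions. Continued away from zero recoil, they correspond to $2M'h/k=1$ in the $3/2\to3/2$ transitions, and they give no asymmetry when $J\neq J'$. The actual weak magnetism is $1.6$ to $4.8$ times that value, and it is present in every channel.

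The proof works equally well with one spectator. For $B_c\to J/\psi$, where the form factor ratio $h_V/h_{A_1}$ is $(c_M/\eta_A)\,2M'h/k$ up to relative $O(v^2)$, the same masses confine this ratio between about $1.45$ and $1.8$. Lattice QCD gives about $1.6$ at $q^2=0$~\cite{HPQCD}, although the recoil there is too large for a strict comparison.

\section{Conclusions}

We have extended the HQSS description of the $b\to c$ decays of triply heavy baryons from lowest order through order $v^2$. The result, Eq.~(\ref{eq:main}), gives the corrections to all the width ratios of Ref.~\cite{FHN}. It also yields relations in which the unknown hyperfine functions cancel. Equations~(\ref{eq:zr1}) and (\ref{eq:zr2}) involve only baryons at rest and could be tested on the lattice. Equations~(\ref{eq:AFB}) and (\ref{eq:tau}) relate the $\tau$ modes to the electron modes. For Coulomb plus linear pair potentials we have proved that both new spin-symmetric form factors are bounded on both sides by masses alone.

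Some questions remain open. We have not determined $F$, which sets the absolute widths. We have only estimated the size of the hyperfine functions. Finally, our proof of the bounds needs pair forces. For $Y$-shaped confinement Secs.~\ref{sec:spin} and \ref{sec:width} and Eq.~(\ref{eq:variance}) still hold, but we have not proved Eqs.~(\ref{eq:bound}) and (\ref{eq:bound2}).

\end{document}
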